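\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Std}{Std}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\sP}{\mathscr P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sts}{\mathsf s}
\newcommand{\stt}{\mathsf t}
\newcommand{\SSTS}{\mathsf S}
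\newcommand{\Eo}{\mathsf E_\omega}
\newcommand{\Mull}{\mathrm M}

\begin{document}

\title[BGG resolutions from the branching rule]{BGG resolutions of unitary simple modules\\ from the branching rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bowman--Norton--Simental that simple modules from the fundamental alcove have BGG resolutions, for diagrammatic Cherednik and quiver Hecke algebras over any field. The one-column homomorphisms, the differential and its exactness are all deduced from the graded branching rule for standard modules.
\end{abstract}

\maketitle

\section*{Introduction}

The resolution of Bernstein--Gelfand--Gelfand \cite{BGG} lifts Weyl's character formula to an exact sequence of Verma modules. Berkesch--Griffeth--Sam conjectured that the unitary simple modules of the rational Cherednik algebra $H_{1/e}(\fS_n)$ have resolutions of the same kind \cite[Conjecture 4.5]{BGS}. Bowman--Norton--Simental \cite{BNS} proved this and extended it to higher levels and arbitrary fields. They thereby resolved a family of simple modules for symmetric groups by Specht modules.

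The purpose of this paper is to give a simpler proof of their results. We first state the theorem for the diagrammatic Cherednik algebra. The notation is explained in Sections \ref{sec:comb}--\ref{sec:homs}.

\begin{mainA}
Let $\Bbbk$ be a field, let $\kappa$ be $h$-admissible, and let $\la\in\cF^\ell_n(h)$ lie in the fundamental alcove. Set
\[
\mathbf C_\bullet(\la)=\bigoplus_{\mu\trianglelefteq\la}\Delta(\mu)\langle\ell(\mu)\rangle,
\qquad
\delta=\sum_{\mu\to\nu}\varepsilon(\mu,\nu)\,\varphi^\mu_\nu ,
\]
where $\Delta(\mu)$ is in homological degree $\ell(\mu)$ and the sum runs over all one-column homomorphisms. There are signs $\varepsilon(\mu,\nu)=\pm1$, independent of $\Bbbk$, for which $\delta^2=0$. For these signs, and for any other non-zero scalars with $\delta^2=0$, the complex is a resolution of $L(\la)$. In particular, every unitary simple $H_{1/e}(\fS_n)$-module has such a resolution.
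\end{mainA}

Idempotent truncation gives the statement for the quiver Hecke algebra $R_n(\kappa)$, and hence for $\Bbbk\fS_n$ when $\ell=1$ and $e=\operatorname{char}\Bbbk$.

\begin{mainB}
Suppose also that $e>h\ell$. The resulting complex $\bigoplus_{\mu\trianglelefteq\la}S(\mu)\langle\ell(\mu)\rangle$ of Specht modules is a resolution of the simple module $D(\la)$. This module has basis $\{c_\sts\mid\sts\in\Std_e(\la)\}$, the remaining $c_\sts$ span $\rad S(\la)$, and
\[
\res^n_{n-1}D(\la)\cong\bigoplus_{\la-\square\in\cF^\ell_{n-1}(h)}D(\la-\square).
\]
The generators act by the integral matrices of Proposition \ref{action}. For $\ell=1$, the Mullineux isomorphism is $c_\sts\mapsto c_{\sts_\Mull}$.
\end{mainB}

The proof in \cite{BNS} begins with the differential. It takes the one-column homomorphisms from \cite{BC}, sorts their compositions into six families of ``diamonds'', and evaluates these by manipulating diagrams. The unitary modules $L(e^k)$ then need a separate argument, using Ringel duality and runner removal. A second proof is due to Bowman--Hazi--Norton \cite{BHN}, who construct resolutions for anti-spherical Hecke categories in characteristic other than $2$. It reaches quiver Hecke algebras through the isomorphism theorem of \cite{BCH}. Over $\mathbb C$, Fishel--Griffeth--Manosalva \cite{FGM} compute the homology of unitary modules by a different method.

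We instead begin with a sequence which is a complex by construction: we map standard modules to $L(\la)$, take the kernel, and repeat. Restriction shows that this complex is exact and has the right terms. It remains to see that every one-column homomorphism occurs in the differential. Here we go \emph{up} the tower of algebras. The basic map across a wall becomes an endomorphism of a single standard module after induction, and this endomorphism is non-zero, hence invertible (Lemma \ref{key}). This replaces the diamond calculations. The modules $L(e^k)$ need no special treatment.

Several of the ideas are borrowed. The division of restriction into two cases is that of \cite{BNS}, and goes back to translation functors \cite[II.7]{Jan}. Our recursive construction is an abelian version of Dhillon's derived BGG resolution \cite{Dhi}. The modules $D(\la)$ were studied in level one by Kleshchev \cite{Kle} and Ruff \cite{Ruff}. We have not seen the argument of Section \ref{sec:homs} elsewhere. To prove exactness we quote only the cellular basis theorem \cite{Web,Bow} and textbook facts on highest weight categories and the Bruhat order. Unlike \cite{BNS}, we obtain the signs recursively and give no closed formula for the sign of each diamond.

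\section{Combinatorics of the alcove geometry}\label{sec:comb}

We first encode multipartitions as periodic sequences. This identifies dominance with the Bruhat order and makes it easy to add and remove boxes.

\subsection{Boxes and dominance}
Fix integers $e\geq2$ and $h,\ell\geq1$, and set $I=\ZZ/e\ZZ$ and $N=h\ell$. Fix $\kappa\in I^\ell$ which is {\sf $h$-admissible}: the $N$ residues $\kappa_m+c$, for $1\leq m\leq\ell$ and $1\leq c\leq h$, are distinct. Thus $e\geq N$. (For a given $n$, the case $e=\infty$ is the same as that of large $e$.)

The box $(r,c,m)$, in row $r$ and column $c$ of component $m$, has {\sf residue} $\kappa_m+c-r\in I$ and {\sf position} $m+\ell(r-c)+(r+c)\epsilon$, where $\epsilon>0$ is very small. For $\ell$-partitions $\mu,\nu$ of $n$, we write $\mu\trianglelefteq\nu$ if, for all $i\in I$ and $z\in\mathbb R$, there are at least as many $i$-boxes to the left of $z$ in $\nu$ as in $\mu$. This forces $\mu$ and $\nu$ to have the same {\sf content}, that is, the same number of $i$-boxes for each $i$.

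Let $\sP_n$ be the set of $\ell$-partitions of $n$ with at most $h$ columns in each component. Each box $(1,h+1,m)$ lies to the left of every box in the first $h$ columns. Hence $\mu\trianglelefteq\nu\in\sP_n$ implies $\mu\in\sP_n$. In this section, addable boxes are always taken in the first $h$ columns.

\subsection{The alcove geometry}
Lift each $\kappa_m$ to $\{0,\dots,e-1\}$. Number the columns $(c,m)$ with $c\leq h$ by $a=1,\dots,N$, so that the integers $\rho_a=1-c-\kappa_m$ decrease. By admissibility, the columns of each component are numbered consecutively and $\rho_1>\dots>\rho_N>\rho_1-e$. For $\mu\in\sP_n$ we set
\[
x^\mu_a=\rho_a+(\text{length of column $a$ of $\mu$}).
\]
We extend $x=x^\mu$, and likewise $\rho$, to all $a\in\ZZ$ by the rule $x_{a+N}=x_a-e$. All our sequences obey this rule, so changing one entry also changes its translates. The sequence $\rho$ is strictly decreasing. A sequence $x$ comes from a multipartition if and only if
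\begin{equation}\label{ispartition}
x_a\geq\rho_a\ \text{ for all }a,\qquad x_a>x_{a+1}\ \text{ whenever }h\nmid a.
\end{equation}

Let $v$ be an integer and let $i=-v\in I$. The $i$-boxes of $\mu$ are indexed by
\begin{equation}\label{boxes}
\{a\in\ZZ\mid\rho_a\leq v<x^\mu_a\}.
\end{equation}
Explicitly, if column $(c,m)$ has number $a_0$, then $a=a_0+kN$ indexes the box in that column with $r-c=v+ke+\kappa_m$. Positions are therefore ordered lexicographically by $(k,\kappa_m,c)$, so the $i$-boxes run from left to right as $a$ increases. Adding an $i$-box raises an entry from $v$ to $v+1$.

\begin{defn}
The {\sf fundamental alcove} $\cF_n=\cF^\ell_n(h)$ is the set of $\la\in\sP_n$ such that $x^\la$ is strictly decreasing. For $\la\in\cF_n$ we set $\Omega(\la)=\{\mu\mid\mu\trianglelefteq\la\}$.
\end{defn}

The affine symmetric group $\widetilde\fS_N$ consists of the bijections $w$ of $\ZZ$ with $w(a+N)=w(a)+N$ and $\sum_{a=1}^N(w(a)-a)=0$. Its Coxeter generator $s_j$ swaps $j$ and $j+1$. By \cite[Theorem 8.3.7]{BB}, we have $u\leq w$ in the Bruhat order if and only if
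\begin{equation}\label{bruhat}
\#\{a\leq b\mid u(a)>j\}\leq\#\{a\leq b\mid w(a)>j\}\quad\text{for all }b,j\in\ZZ.
\end{equation}

\begin{lem}\label{order}
Let $\la\in\cF_n$.
\begin{enumerate}
\item An element $\mu\in\sP_n$ lies in $\Omega(\la)$ if and only if it has the same content as $\la$, if and only if $x^\mu=x^\la\circ w_\mu$ for some (unique) $w_\mu\in\widetilde\fS_N$.
\item For $\mu,\nu\in\Omega(\la)$, we have $\mu\trianglelefteq\nu$ if and only if $w_\mu\geq w_\nu$.
\item If $y$ is strictly decreasing, $u\leq w$ and $y\circ w\geq\rho$ entrywise, then $y\circ u\geq\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{boxes}, the multiplicity of the value $v$ in $x^\mu$ exceeds that in $\rho$ by the number of $(1-v)$-boxes minus the number of $(-v)$-boxes. So $\mu$ and $\la$ have the same content precisely when $x^\mu$ is a rearrangement $x^\la\circ w$. The equality $|\mu|=|\la|$ then says that $w\in\widetilde\fS_N$.

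The number of $(-v)$-boxes of such a $\mu$ with index at most $b$ is
\[
\#\{a\leq b\mid\rho_a\leq v\}-\#\{a\leq b\mid w_\mu(a)>j\},
\]
where $j$ is the largest index with $x^\la_j>v$. Every $j$ arises from some $v$. Thus \eqref{bruhat} gives (2), and also the rest of (1), since $w_\la=1$.

Finally, $y\circ w\geq\rho$ if and only if $\#\{a\leq b\mid y_{w(a)}<\rho_b\}=0$ for all $b$. These numbers are among those in \eqref{bruhat}, which gives (3).
\end{proof}

The {\sf length} $\ell(\mu)$ is the Coxeter length of $w_\mu$. Equivalently, it is the number of hyperplanes $x_a=x_b$ separating $x^\mu$ from $\rho$. Thus $\mu\lhd\nu$ implies $\ell(\mu)>\ell(\nu)$. We write $\mu\to\nu$ if $\mu\lhd\nu$ and $\ell(\mu)=\ell(\nu)+1$. This means that the lengths differ by one and that $w_\mu$ and $w_\nu$ differ by a reflection. In that case $\nu$ is obtained from $\mu$ by moving a strip of boxes from one column to another.

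\subsection{Removing a box}
Fix $\la\in\cF_n$ and a residue $i=-v$. We call $i$ {\sf singular} if $x^\la$ takes both values $v$ and $v+1$, and {\sf regular} otherwise. Each $\mu\in\Omega(\la)$ has at most one removable $i$-box, since $x^\mu$ takes the value $v+1$ at most once. If it has one, we denote the result of removing it by $\bar\mu$ and say that {\sf $\bar\mu$ exists}.

\begin{lem}\label{remove}
Let $\mu\in\Omega(\la)$ and suppose that $x^\la_j=v+1$.
\begin{enumerate}
\item Let $i$ be regular. If $\bar\mu$ exists, then so does $\bar\nu$ for all $\nu\in\Omega(\la)$ with $\nu\trianglerighteq\mu$. In this case $\bar\la\in\cF_{n-1}$, every element of $\Omega(\bar\la)$ is $\bar\nu$ for a unique $\nu\in\Omega(\la)$, and $w_{\bar\nu}=w_\nu$. Moreover, $\bar\mu$ has one addable $i$-box and $\mu$ has none.
\item Let $i$ be singular and suppose that $\xi=\bar\mu$ exists. Then $\xi$ has exactly two addable $i$-boxes. Adding the left one, the right one, or both gives multipartitions $\xi^-$, $\xi^+$ and $\hat\xi$. We have $\xi^\pm\in\Omega(\la)$ and $w_{\xi^+}=s_jw_{\xi^-}>w_{\xi^-}$.
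\item If $s_jw_\mu<w_\mu$, then $\bar\mu$ exists.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The value $v$ is omitted, so changing $v+1$ to $v$, or back, preserves the relative order of the entries. Hence only the first condition of \eqref{ispartition} can fail after lowering, and neither can fail after raising. Now apply Lemma \ref{order}.

(2) The sequence $x^\xi$ omits $v+1$ and takes the value $v$ at exactly two indices $a<b$. Raising either entry, or both, therefore preserves \eqref{ispartition}. The permutation $w_{\xi^-}$ sends $a,b$ to $j,j+1$, and $w_{\xi^+}$ sends them to $j+1,j$.

(3) Here $b=w_\mu^{-1}(j)$ is greater than $a=w_\mu^{-1}(j+1)$. Thus $x^\mu_b-1=v\geq x^\mu_a\geq\rho_a>\rho_b$. The value $v$ can only occur at the index $a$, so $x^\mu_{b+1}\neq v$. Hence lowering $x^\mu_b$ preserves \eqref{ispartition}.
\end{proof}

\begin{defn}
We say that $i$ {\sf detects} $\mu$ if $\bar\mu$ exists and either $i$ is regular or $\mu=\bar\mu^+$.
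\end{defn}

If $\mu\neq\la$, then $s_jw_\mu<w_\mu$ for some $j$. By Lemma \ref{remove}, the residue $1-x^\la_j$ detects $\mu$. So \emph{every $\mu\neq\la$ in $\Omega(\la)$ is detected by some residue}.

\begin{lem}\label{covers}
Suppose that $\mu\to\nu$ and that $i$ detects $\mu$. Then one of the following holds.
\begin{itemize}
\item[(a)] The residue $i$ is regular and $\bar\mu\to\bar\nu$ in $\Omega(\bar\la)$.
\item[(b)] The residue $i$ is singular and $(\mu,\nu)=(\xi^+,\xi^-)$.
\item[(c)] The residue $i$ is singular, $(\mu,\nu)=(\xi^+,\eta^+)$ and $\xi^-\to\eta^-$. The only $\gamma$ with $\xi^+\to\gamma\to\eta^-$ are $\xi^-$ and $\eta^+$.
\end{itemize}
\end{lem}

\begin{proof}
If $i$ is regular, use Lemma \ref{remove}(1). Otherwise $\mu=\xi^+$, and we put $s=s_j$. Recall the lifting property \cite[Proposition 2.2.7]{BB}: if $u<w$, $sw<w$ and $su>u$, then $u\leq sw$.

If $sw_\nu>w_\nu$, then $w_\nu\leq w_{\xi^-}$, and comparing lengths gives (b). If not, then $\nu=\eta^+$ by Lemma \ref{remove}(3), and lifting $w_{\eta^-}<w_{\xi^+}$ gives $\xi^-\to\eta^-$. Finally, suppose that $\xi^+\to\gamma\to\eta^-$ with $\gamma\neq\xi^-$. The dichotomy just proved gives $\gamma=\zeta^+$ for some $\zeta$. Applied to $\zeta^+\to\eta^-$, it gives $\zeta=\eta$.
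\end{proof}

\begin{eg}
Let $\ell=1$, $\kappa=0$, $e=h=2$ and $\la=(2^2)$. Then $\Omega(\la)$ is the chain $(1^4)\to(2,1^2)\to(2^2)$, and both residues are singular. For $i=0$ we have $\xi=(2,1)$, with $\xi^-=(2^2)$ and $\xi^+=(2,1^2)$. For $i=1$ we have $\xi=(1^3)$, with $\xi^-=(2,1^2)$ and $\xi^+=(1^4)$.
\end{eg}

\section{Diagrammatic algebras}\label{sec:alg}

We now recall the cellular structure of Webster's algebra and deduce the rules for restriction and induction.

\subsection{The cellular structure}
A {\sf loading} of rank $n$ is a set of $n$ boxes $(r,c,m)$ with $r,c\leq n$, each labelled by an arbitrary element of $I$. We view the boxes as points of $\mathbb R$ through their positions. A multipartition, with its own residues, is a loading.

The {\sf diagrammatic Cherednik algebra} $\A_n$ is spanned by diagrams of $n$ solid strands joining two loadings. Each solid strand has a residue, may carry dots, and has a ghost $\ell$ units to its left. For each $m$ there is a vertical red strand of residue $\kappa_m$ at the point $m$. The relations can be found in \cite[Section 4]{Web} or, in our conventions, in \cite[Section 2]{BNS}. A dot has degree $2$. A crossing of two solid $i$-strands has degree $-2$. A crossing of a solid $i$-strand with a ghost $(i-1)$-strand or a red $i$-strand has degree $1$. All other crossings have degree $0$. Each loading $\mathbf a$ gives an idempotent $1_{\mathbf a}$, and reflecting diagrams gives an anti-involution $*$.

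A {\sf semistandard tableau} of shape $\mu$ and weight $\mathbf a$ is a residue-preserving bijection $\SSTS\colon\mu\to\mathbf a$ such that
\[
\SSTS(1,1,m)>m,\qquad\SSTS(r,c,m)>\SSTS(r-1,c,m)+\ell,\qquad\SSTS(r,c,m)>\SSTS(r,c-1,m)-\ell.
\]
Let $C_\SSTS$ be any dotless diagram which traces out $\SSTS$ with the least possible number of crossings.

\begin{thm}[{\cite[Section 4]{Web}, \cite[Section 6]{Bow}}]\label{cell}
The algebra $\A_n$ is graded cellular over $\ZZ$, and quasi-hereditary over any field, with respect to the order $\trianglelefteq$ on $\ell$-partitions of $n$.
\begin{enumerate}
\item The standard module is $\Delta(\mu)=\A_n1_\mu/\sum_{\gamma\rhd\mu}\A_n1_\gamma\A_n1_\mu$. The space $1_{\mathbf a}\Delta(\mu)$ has a basis consisting of the $C_\SSTS$ of shape $\mu$ and weight $\mathbf a$. We have $1_\gamma\Delta(\mu)=0$ unless $\gamma\trianglelefteq\mu$, and $1_\mu\Delta(\mu)$ is spanned by $1_\mu$.
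\item Let $\omega=(\varnothing,\dots,\varnothing,(1^n))$. Write $1^{\underline i}_\omega$ for the idempotent of $\omega$ labelled by $\underline i\in I^n$, and put $\Eo=\sum_{\underline i}1^{\underline i}_\omega$. Then $\Eo\A_n\Eo$ is the cyclotomic quiver Hecke algebra $R_n(\kappa)$. Its cell modules are the Specht modules $S(\mu)=\Eo\Delta(\mu)$, and the basis in {\rm(1)} gives a basis $\{c_\sts\}$ of $S(\mu)$ indexed by standard tableaux.
\end{enumerate}
\end{thm}

The algebra in \cite{BNS} keeps only those loadings whose boxes form a multipartition. It is an idempotent truncation of $\A_n$ containing every $1_\mu$, so the two are Morita equivalent.

From now on we work over a field $\Bbbk$. We write $\langle k\rangle$ for the upward grading shift by $k$, and $\Hom$ for the graded space of all homomorphisms. The involution $*$ gives a duality on graded modules which fixes each simple head $L(\mu)$ \cite{HM}. We let $\nabla(\mu)$ be the dual of $\Delta(\mu)$.

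Let $\cC_n$ be the category of finite-dimensional $\A_n$-modules whose composition factors are labelled by $\sP_n$. It is a highest weight category with the same standard and costandard modules. We use the following standard facts \cite[Appendix]{Don}.
\begin{itemize}
\item[(H1)] The composition factors of $\rad\Delta(\mu)$ have labels $\gamma\lhd\mu$, and $\End\Delta(\mu)=\Bbbk$.
\item[(H2)] We have $\dim\Hom(\Delta(\mu),\nabla(\nu))=\delta_{\mu\nu}$ and $\Ext^1(\Delta(\mu),\nabla(\nu))=0$.
\item[(H3)] If $X\in\cC_n$ and $\Ext^1(X,\nabla(\nu))=0$ for all $\nu\in\sP_n$, then $X$ has a standard filtration in which $\Delta(\nu)$ occurs $\dim\Hom(X,\nabla(\nu))$ times. The more dominant sections can be placed at the bottom.
\item[(H4)] If $X$ has no composition factor $L(\gamma)$ with $\gamma\rhd\mu$, then $\Hom(\Delta(\mu),X)=1_\mu X$, and this space has dimension $[X:L(\mu)]$.
\end{itemize}

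\subsection{Restriction and induction}
Given a loading $\mathbf a$ of rank $n-1$, let $\mathbf a\circ i$ be obtained by adding the box $(n,1,\ell)$ with label $i$. The new point is more than $\ell$ units to the right of all the others. Adding an $i$-strand on the far right makes $E_iX=\bigoplus_{\mathbf a}1_{\mathbf a\circ i}X$ into an $\A_{n-1}$-module. The functor $E=E_i$ is exact and commutes with duality.

For a removable $i$-box $\square$ of $\mu$, let $d_\square$ be the number of addable $i$-boxes of $\mu$ to the right of $\square$, minus the number of removable ones. The next result is due to Webster \cite[Section 5.1]{Web}; see also \cite[Theorem D]{Bow}. We include a proof valid over any field.

\begin{prop}\label{branch}
Let $\square_1,\dots,\square_q$ be the removable $i$-boxes of $\mu$, listed from right to left. There is a filtration $0=M_0\subset\dots\subset M_q=E\Delta(\mu)$ with $M_k/M_{k-1}\cong\Delta(\mu-\square_k)\langle d_{\square_k}\rangle$.
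\end{prop}

\begin{proof}
Put $\mu_k=\mu-\square_k$, so that $\mu_1\rhd\dots\rhd\mu_q$. Let $z_k$ be the diagram which pulls the strand at $\square_k$ to the far right. A diagonal of residue $i$ to the right of $\square_k$, together with its two neighbours and any red strand on it, contributes $1$, $-1$ or $0$ to the degree of $z_k$, according as it has an addable box, a removable box or neither. So $z_k$ has degree $d_{\square_k}$.

A semistandard tableau $\SSTS$ of shape $\mu$ and weight $\mathbf a\circ i$ consists of a box $\square_k$, sent to the last point, and a semistandard tableau $\SSTS'$ of shape $\mu_k$ and weight $\mathbf a$. We may take $C_\SSTS=C_{\SSTS'}z_k$. Set $M_k=\A_{n-1}z_1+\dots+\A_{n-1}z_k$, so that $M_q=E\Delta(\mu)$.

The quotient $M_q/M_{k-1}$ is spanned by the $C_{\SSTS'}z_j$ with $j\geq k$. By Theorem \ref{cell}(1), it is killed by $1_\gamma$ for all $\gamma\rhd\mu_k$. Hence $M_k/M_{k-1}$, which is generated by $z_k=1_{\mu_k}z_k$, is a quotient of $\Delta(\mu_k)\langle d_{\square_k}\rangle$. Since $\dim M_q=\sum_k\dim\Delta(\mu_k)$, none of these quotients is proper.
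\end{proof}

\begin{lem}\label{simple}
If $E\Delta(\mu)\cong\Delta(\xi)\langle d\rangle$ and $EL(\mu)\neq0$, then $d=0$ and $EL(\mu)\cong L(\xi)$.
\end{lem}

\begin{proof}
The module $EL(\mu)$ is a self-dual quotient of $\Delta(\xi)\langle d\rangle$. It therefore has head $L(\xi)\langle d\rangle$ and socle $L(\xi)\langle-d\rangle$. But $L(\xi)$ occurs only once in $\Delta(\xi)$.
\end{proof}

By Proposition \ref{branch}, $E$ maps $\cC_n$ to $\cC_{n-1}$. This functor has a left adjoint $F$, namely induction followed by passing to the largest quotient in $\cC_n$. We ignore gradings when using $F$.

\begin{lem}\label{induce}
For $\xi\in\sP_{n-1}$, the module $F\Delta(\xi)$ has a standard filtration with one section $\Delta(\nu)$ for each $\nu\in\sP_n$ obtained by adding an $i$-box to $\xi$.
\end{lem}

\begin{proof}
We have $\Hom(F\Delta(\xi),-)=\Hom(\Delta(\xi),E-)$, and $E\nabla(\nu)$ is filtered by the modules $\nabla(\nu-\square)$. By (H2), this functor is exact on any sequence $0\to\nabla(\nu)\to X\to F\Delta(\xi)\to0$ in $\cC_n$, so every such sequence splits. Now (H3) and (H2) give the filtration and its multiplicities.
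\end{proof}

\section{One-column homomorphisms}\label{sec:homs}

In this section we construct the one-column homomorphisms and show that they compose non-trivially around the diamonds of Lemma \ref{covers}(c). Fix $\la\in\cF_n$ and $i\in I$, and let $\mu\in\Omega(\la)$. We have $E\Delta(\mu)=0$ if $\bar\mu$ does not exist. Otherwise, Lemma \ref{remove} and the branching rules give the following. For $i$ regular,
\begin{equation}\label{reg}
E\Delta(\mu)\cong\Delta(\bar\mu),\qquad F\Delta(\bar\mu)\cong\Delta(\mu).
\end{equation}
For $i$ singular and $\xi=\bar\mu$,
\begin{equation}\label{sing}
E\Delta(\xi^+)\cong\Delta(\xi),\qquad E\Delta(\xi^-)\cong\Delta(\xi)\langle1\rangle,\qquad F\Delta(\xi^\pm)\cong\Delta(\hat\xi),
\end{equation}
and there are exact sequences of ungraded modules
\begin{equation}\label{ses}
0\to\Delta(\xi^-)\to F\Delta(\xi)\to\Delta(\xi^+)\to0,\qquad
0\to\Delta(\xi^-)\to E\Delta(\hat\xi)\to\Delta(\xi^+)\to0.
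\end{equation}
In particular, $EL(\xi^-)=0$ by Lemma \ref{simple}.

\begin{lem}\label{faithful}
Suppose that $i$ detects $\mu$, and let $X\in\cC_n$. The map
\[
E\colon\Hom(\Delta(\mu),X)\longrightarrow\Hom(\Delta(\bar\mu),EX)
\]
is injective. It is bijective if $i$ is regular, or if $\mu=\xi^+$ and $L(\xi^-)$ is not a composition factor of $X$. In particular, $EL(\mu)\neq0$.
\end{lem}

\begin{proof}
By adjunction, the map is composition with the counit $F\Delta(\bar\mu)\to\Delta(\mu)$. The counit is non-zero because $E\Delta(\mu)\neq0$. If $i$ is regular, it is an isomorphism by \eqref{reg} and (H1). If $\mu=\xi^+$, it is surjective with kernel $\Delta(\xi^-)$ by \eqref{ses} and (H1). For the last claim, apply $E$ to the projection $\Delta(\mu)\to L(\mu)$.
\end{proof}

\begin{lem}\label{key}
Let $i$ be singular. The space $\Hom(\Delta(\xi^+),\Delta(\xi^-))$ is spanned by a map $\theta_\xi$ of degree $1$, and $E\theta_\xi$ is bijective. For every $X\in\cC_{n+1}$, composition with $\theta_\xi$ is a bijection
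\[
\Hom(\Delta(\xi^-),EX)\longrightarrow\Hom(\Delta(\xi^+),EX).
\]
\end{lem}

\begin{proof}
Every map $\Delta(\xi^+)\to\Delta(\xi^-)$ lands in $\rad\Delta(\xi^-)$. Since $EL(\xi^-)=0$, we have $E\rad\Delta(\xi^-)=E\Delta(\xi^-)\cong\Delta(\xi)\langle1\rangle$. Lemma \ref{faithful}, applied to this radical, gives the first claim.

By adjunction, the displayed map is composition with $F\theta_\xi$. By \eqref{sing}, $F\theta_\xi$ is an endomorphism of $\Delta(\hat\xi)$, so it is zero or invertible. The displayed map is therefore zero for all $X$ or bijective for all $X$. For $X=\Delta(\hat\xi)$ it does not kill the inclusion $\Delta(\xi^-)\hookrightarrow E\Delta(\hat\xi)$ of \eqref{ses}, because $\theta_\xi\neq0$.
\end{proof}

\begin{prop}\label{diamond}
In case {\rm(c)} of Lemma \ref{covers}, both of the following maps are bijective:
\[
\Hom(\Delta(\xi^-),\Delta(\eta^-))\xrightarrow{\ f\mapsto f\theta_\xi\ }
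\Hom(\Delta(\xi^+),\Delta(\eta^-))\xleftarrow{\ g\mapsto\theta_\eta g\ }
\Hom(\Delta(\xi^+),\Delta(\eta^+)).
\]
\end{prop}

\begin{proof}
The multipartitions $\xi^-$ and $\eta^+$ are distinct and have the same length, so $L(\xi^-)$ is not a composition factor of $\Delta(\eta^+)$. By \eqref{ses}, every map $\Delta(\xi^-)\to E\Delta(\hat\eta)$ thus lands in the submodule $\Delta(\eta^-)$. The first bijection now follows from Lemma \ref{key} with $X=\Delta(\hat\eta)$.

By Lemma \ref{faithful}, $E$ is bijective on the right-hand space and injective on the middle one. As $E\theta_\eta$ is bijective, the second map is bijective too.
\end{proof}

\begin{thm}\label{onecol}
If $\mu\to\nu$ in $\Omega(\la)$, then $\Hom(\Delta(\mu),\Delta(\nu))$ is one-dimensional and lies in degree $1$.
\end{thm}

\begin{proof}
We use induction on $n+\ell(\mu)$. Choose a residue which detects $\mu$, and apply Lemma \ref{covers}. In case (a), Lemma \ref{faithful} reduces the claim to $\bar\mu\to\bar\nu$. Case (b) is Lemma \ref{key}. In case (c), Proposition \ref{diamond} reduces the claim to $\xi^-\to\eta^-$.
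\end{proof}

\begin{defn}
By Theorem \ref{onecol} over $\mathbb Q$, the group $\Hom(\Delta(\mu),\Delta(\nu))$ over $\ZZ$ is infinite cyclic. We fix a generator $\varphi^\mu_\nu$ and call it the {\sf one-column homomorphism}.
\end{defn}

A generator is not divisible by any prime as a $\ZZ$-linear map. So $\varphi^\mu_\nu$ is non-zero over every field, and spans the space in Theorem \ref{onecol}. The one-column homomorphism of \cite{BC,BNS} sends the cyclic generator of $\Delta(\mu)$ to a basis vector of $\Delta(\nu)$. It is therefore integral and indivisible, and equals $\pm\varphi^\mu_\nu$.

\section{The BGG complex}\label{sec:bgg}

We now attach a canonical complex to $\la\in\cF_n$, compute its restrictions, and identify it with the complex of Theorem A.

\subsection{Construction}
Set $K_0=L(\la)$. Suppose that we have a graded module $K_k$ whose composition factors are labelled by elements of $\Omega(\la)$ of length at least $k$. For $\mu\in\Omega(\la)$ of length $k$, put $V(\mu)=\Hom(\Delta(\mu),K_k)$. Let
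\[
\pi_k\colon C_k=\bigoplus_{\ell(\mu)=k}\Delta(\mu)\otimes V(\mu)\longrightarrow K_k
\]
be the evaluation map, and set $K_{k+1}=\ker\pi_k$. By (H4), $\pi_k$ restricts to a bijection $1_\mu C_k\to1_\mu K_k$ whenever $\ell(\mu)=k$. Hence all composition factors of its kernel and cokernel have labels of length greater than $k$, and the construction continues.

The maps $d_k\colon C_k\to K_k\subseteq C_{k-1}$ form a complex $C_\bullet(\la)$, with augmentation $d_0=\pi_0$. We write $d^\mu_\nu$ for the component of $d$ from the summand labelled by $\mu$ to the one labelled by $\nu$. It is zero unless $\mu\to\nu$.

\begin{prop}\label{restrict}
Let $i\in I$ and $E=E_i$.
\begin{enumerate}
\item Let $i$ be regular. If $\bar\la$ does not exist, then $EC_k=EK_k=0$ for all $k$. Otherwise, $E\pi_k$ is the map $\pi_k$ constructed from $\bar\la$, summand by summand, and $V(\mu)\cong V(\bar\mu)$ whenever $\bar\mu$ exists.
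\item Let $i$ be singular. Let $C_k^\pm$ be the sum of the summands of $C_k$ with labels of the form $\xi^\pm$, so that $EC_k=EC_k^+\oplus EC_k^-$. Then $E\pi_k$ maps $EC_k^+$ isomorphically onto $EK_k$. Moreover, $V(\xi^+)\cong V(\xi^-)\langle1\rangle$ and $Ed^{\xi^+}_{\xi^-}$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\bar\la$ does not exist, then no $\bar\mu$ exists and $E$ kills every $\Delta(\mu)$. Otherwise $EL(\la)\cong L(\bar\la)$ by Lemmas \ref{simple} and \ref{faithful}. Suppose inductively that $EK_k$ is the module $K_k$ constructed from $\bar\la$. Lemma \ref{faithful} identifies $V(\mu)$ with $V(\bar\mu)$. By \eqref{reg} and Lemma \ref{remove}(1), $E\pi_k$ is then the evaluation map for $\bar\la$. Since $E$ is exact, the kernels agree as well.

(2) We use induction on $k$. For $k=0$ we have $C_0^+=0$. We also have $EL(\la)=0$, since either $\bar\la$ does not exist or $\la=\bar\la^-$.

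Let $k>0$. As $E\pi_{k-1}$ is an isomorphism on $EC^+_{k-1}$, its kernel projects isomorphically onto the other summand:
\begin{equation}\label{kernel}
EK_k\ \xrightarrow{\ \sim\ }\ EC^-_{k-1}\cong\bigoplus_{\ell(\xi^+)=k}\Delta(\xi)\langle1\rangle\otimes V(\xi^-).
\end{equation}
For any $\xi,\eta$ in this sum, Lemma \ref{faithful} gives $\Hom(\Delta(\xi),\Delta(\eta))\cong\Hom(\Delta(\xi^+),\Delta(\eta^+))$. This is $\Bbbk$ if $\xi=\eta$ and zero otherwise. Since $L(\xi^-)$ is not a composition factor of $K_k$, the same lemma gives
\[
V(\xi^+)\cong\Hom(\Delta(\xi),EK_k)\cong V(\xi^-)\langle1\rangle.
\]
Under these identifications, the composite of $EC_k^+\to EK_k$ with \eqref{kernel} is the identity map. The remaining claims follow.
\end{proof}

\begin{thm}\label{main}
The complex $C_\bullet(\la)$ is a resolution of $L(\la)$. We have $V(\mu)\cong\Bbbk\langle\ell(\mu)\rangle$ for all $\mu\in\Omega(\la)$, and $d^\mu_\nu$ is a non-zero multiple of $\varphi^\mu_\nu$ whenever $\mu\to\nu$.
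\end{thm}

\begin{proof}
For exactness, we must show that each $\pi_k$ is surjective. We use induction on $n$, the case $n=0$ being trivial. By Proposition \ref{restrict} and induction, every $E_i$ kills the cokernel of $\pi_k$. A composition factor $L(\mu)$ of this cokernel has $\mu\neq\la$. So some $i$ detects $\mu$, and $E_iL(\mu)\neq0$ by Lemma \ref{faithful}. Hence the cokernel is zero.

We prove the other claims by induction on $n+\ell(\mu)$. Clearly $V(\la)=\Bbbk$. For $\mu\neq\la$, choose a residue which detects $\mu$. Proposition \ref{restrict} shows that $V(\mu)$ is isomorphic to $V(\bar\mu)$ or $V(\bar\mu^-)\langle1\rangle$, and hence to $\Bbbk\langle\ell(\mu)\rangle$.

Now let $\mu\to\nu$. By Theorem \ref{onecol}, it is enough to show that $d^\mu_\nu\neq0$. We apply Lemma \ref{covers}. In case (a), $Ed^\mu_\nu=d^{\bar\mu}_{\bar\nu}$ is non-zero by induction. In case (b), $Ed^\mu_\nu$ is an isomorphism of non-zero modules. In case (c), the component of $d^2=0$ from $\xi^+$ to $\eta^-$ reads
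\[
d^{\xi^-}_{\eta^-}\circ d^{\xi^+}_{\xi^-}+d^{\eta^+}_{\eta^-}\circ d^{\xi^+}_{\eta^+}=0.
\]
Here $d^{\xi^-}_{\eta^-}\neq0$ by induction, and $d^{\xi^+}_{\xi^-}$ is a non-zero multiple of $\theta_\xi$ by case (b). The first term is thus non-zero by Proposition \ref{diamond}. Hence $d^{\xi^+}_{\eta^+}\neq0$.
\end{proof}

\subsection{Proof of Theorem A}
By Theorem \ref{main}, we may identify $C_k$ with $\mathbf C_k(\la)$. Put $\delta_0=d_0$. Suppose that non-zero scalars $\varepsilon(\mu,\nu)$ have been chosen for $\ell(\mu)<k$, with $\delta_{j-1}\delta_j=0$ for $1\leq j<k$. We claim that $\delta_j=d_j$ for all $j<k$, after rescaling the summands $\Delta(\mu)$.

This is clear for $k=1$. If it holds for $k$, then $\ker\delta_{k-1}=K_k$. Theorem \ref{main} then gives the following for each $\mu$ of length $k$.
\begin{itemize}
\item[$(\star)$] The maps $f=\sum_{\mu\to\nu}a_\nu\varphi^\mu_\nu$ with $\delta_{k-1}f=0$ form the one-dimensional space $V(\mu)$. If $f\neq0$, then every $a_\nu$ is non-zero.
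\end{itemize}
So any permitted choice of $\delta_k$ agrees with $d_k$ on $\Delta(\mu)$ up to a non-zero scalar, and the claim holds for $k+1$. It follows that every complex as in Theorem A is isomorphic to $C_\bullet(\la)$. (The condition $\delta_0\delta_1=0$ is automatic by (H1).)

We choose the signs by induction on $k$, over $\ZZ$. For $k=1$ we take them all to be $1$. For $k>1$, apply $(\star)$ over $\mathbb Q$ and scale a non-zero $f$ so that the $a_\nu$ are integers with no common factor. For each prime $p$, the reduction of $f$ is a non-zero solution over $\mathbb F_p$. By $(\star)$ over $\mathbb F_p$, no $a_\nu$ is divisible by $p$. Hence $a_\nu=\pm1$, and we set $\varepsilon(\mu,\nu)=a_\nu$.

Finally, let $\ell=1$ and $\Bbbk=\mathbb C$. Webster \cite[Theorem A]{Web} gives an equivalence between category $\mathcal O$ for $H_{1/e}(\fS_n)$ and the category of ungraded $\A_n$-modules, which matches the standard modules with their labels. Let $\la$ have exactly $h$ columns. By \cite{ES}, $L(\la)$ is unitary if and only if $\la^T_1-\la^T_h+h\leq e$. This says that $h\leq e$ and $\la\in\cF^1_n(h)$, so the above applies. It includes the case $h=e$, where $\la=(e^k)$. \qed

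\section{Bases of simple modules and the Mullineux map}\label{sec:bases}

We now assume that $e>h\ell$ and prove Theorem B. A standard tableau of shape $\la\in\cF_n$ is {\sf $e$-restricted} if its first $k$ entries occupy an element of $\cF_k$, for every $k$. We let $\Std_e(\la)$ be the set of such tableaux.

This set is non-empty. Indeed, for $n>0$ choose $a$ with $x^\la_a>\rho_a$, and replace $a$ by $a+1$ for as long as $x^\la_{a+1}=x^\la_a-1$. The inequality is preserved, and the process stops because $e>N$. Lowering $x^\la_a$ then gives an element of $\cF_{n-1}$, and we repeat.

\subsection{The resolution and the basis}
The radical of the cellular form on $S(\la)$ is $\Eo\rad\Delta(\la)$, so the quotient $D(\la)$ equals $\Eo L(\la)$. Applying the exact functor $\Eo$ to Theorem A gives the resolution in Theorem B.

Suppose that $\la$ has a removable $i$-box with $\la-\square\in\cF_{n-1}$. Then $i$ is regular, and Section \ref{sec:homs} with Lemma \ref{simple} gives
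\[
E_i\Delta(\la)\cong\Delta(\la-\square),\qquad E_iL(\la)\cong L(\la-\square).
\]
For all other $i$ we have $E_iL(\la)=0$. Since $\res^n_{n-1}\Eo X=\bigoplus_i\Eo E_iX$, the restriction rule follows.

Next, $1^{\underline i}_\omega X=E_{i_1}\cdots E_{i_n}X$. Hence $1^{\underline i}_\omega D(\la)$ is zero unless $\underline i$ is the residue sequence of some $\sts\in\Std_e(\la)$. In that case, both $1^{\underline i}_\omega S(\la)$ and $1^{\underline i}_\omega D(\la)$ are one-dimensional and lie in degree $0$. In particular, $D(\la)$ is non-zero and hence simple. As each $c_\sts$ is a weight vector, this proves the claims about the bases of $D(\la)$ and $\rad S(\la)$.

\begin{prop}\label{action}
Let $\sts\in\Std_e(\la)$ have residue sequence $\underline i$. The standard generators of $R_n(\kappa)$ act on $D(\la)$ by
\[
1^{\underline j}_\omega c_\sts=\delta_{\underline i,\underline j}\,c_\sts,\qquad y_rc_\sts=0,\qquad
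\psi_rc_\sts=\begin{cases}c_{s_r\sts}&\text{if }i_r-i_{r+1}\neq0,\pm1,\\0&\text{otherwise,}\end{cases}
\]
where $s_r\sts$ is obtained by swapping $r$ and $r+1$. Moreover, $\langle c_\sts,c_\stt\rangle=\delta_{\sts\stt}$ for $\sts,\stt\in\Std_e(\la)$.
\end{prop}

\begin{proof}
Generators of non-zero degree act by zero, as $D(\la)$ lies in degree $0$. By \eqref{boxes}, an $e$-restricted tableau fills the boxes of each residue from left to right. So no two solid strands of the same residue cross in $c_\sts$. Since $c_\sts$ has degree $0$, all its crossings have degree $0$.

For such crossings, the defining relations undo double crossings and move strands through triple points with no correction terms. Hence $c_\sts^*c_\sts=1_\la$, which gives the bilinear form, as distinct weight spaces are orthogonal. If $i_r-i_{r+1}\neq0,\pm1$, the two steps can be taken in either order, so $s_r\sts$ is $e$-restricted. The same relations then give $\psi_rc_\sts=c_{s_r\sts}$.
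\end{proof}

These matrices do not depend on $\Bbbk$, so they define a $\ZZ$-form of $D(\la)$.

\subsection{The Mullineux map}
Let $\ell=1$ and $\kappa=0$. The values of $x^\la$ form a union $B$ of $h$ residue classes modulo $e$. An $e$-restricted tableau is a sequence of moves starting from $B=\{0,-1,\dots,1-h\}+e\ZZ$. A move of residue $-v$ replaces the class of $v$ by the vacant class of $v+1$.

The involution $B\mapsto\{1-v\mid v\notin B\}$ takes the starting set for $h$ to the starting set for $e-h$. It takes a move of residue $i$ to a move of residue $-i$. We obtain a bijection $\sts\mapsto\sts_\Mull$ between $e$-restricted tableaux for $h$ and for $e-h$, which negates residue sequences. By Lemma \ref{order}, an element of the fundamental alcove is determined by its content. So the bijection takes $\Std_e(\la)$ onto $\Std_e(\la_\Mull)$ for a unique $\la_\Mull\in\cF^1_n(e-h)$.

Let $\Mull$ be the automorphism of $R_n(0)$ given by
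\[
1^{\underline i}_\omega\mapsto1^{-\underline i}_\omega,\qquad y_r\mapsto-y_r,\qquad
\psi_r1^{\underline i}_\omega\mapsto(-1)^{\delta_{i_r,i_{r+1}}}\psi_r1^{-\underline i}_\omega .
\]
By Proposition \ref{action}, the map $c_\sts\mapsto c_{\sts_\Mull}$ is an isomorphism from the twist of $D(\la)$ by $\Mull$ to $D(\la_\Mull)$.

When $e=\operatorname{char}\Bbbk$, we have $R_n(0)\cong\Bbbk\fS_n$ \cite{BK}. Tensoring with the sign representation negates the Jucys--Murphy elements, and hence all residue sequences. Simple modules are determined by their formal characters, so $D(\la)\otimes\mathrm{sgn}$ is the twist of $D(\la)$ by $\Mull$. This completes the proof of Theorem B.

\begin{thebibliography}{BGG75}

\bibitem[BGS14]{BGS} C.~Berkesch Zamaere, S.~Griffeth, and S.~V.~Sam, \emph{Jack polynomials as fractional quantum Hall states and the Betti numbers of the $(k+1)$-equals ideal}, Comm. Math. Phys. \textbf{330} (2014).

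\bibitem[BGG75]{BGG} I.~N.~Bernstein, I.~M.~Gelfand, and S.~I.~Gelfand, \emph{Differential operators on the base affine space and a study of $\mathfrak g$-modules}, Lie groups and their representations, Halsted, 1975.

\bibitem[BB05]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[Bow22]{Bow} C.~Bowman, \emph{The many integral graded cellular bases of Hecke algebras of complex reflection groups}, Amer. J. Math. \textbf{144} (2022); arXiv:1702.06579.

\bibitem[BC18]{BC} C.~Bowman and A.~G.~Cox, \emph{Modular decomposition numbers of cyclotomic Hecke and diagrammatic Cherednik algebras: a path theoretic approach}, Forum Math. Sigma \textbf{6} (2018).

\bibitem[BCH23]{BCH} C.~Bowman, A.~Cox, and A.~Hazi, \emph{Path isomorphisms between quiver Hecke and diagrammatic Bott--Samelson endomorphism algebras}, Adv. Math. \textbf{429} (2023).

\bibitem[BHN22]{BHN} C.~Bowman, A.~Hazi, and E.~Norton, \emph{The modular Weyl--Kac character formula}, Math. Z. \textbf{302} (2022); arXiv:2004.13082.

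\bibitem[BNS18]{BNS} C.~Bowman, E.~Norton, and J.~Simental, \emph{Characteristic-free bases and BGG resolutions of unitary simple modules for quiver Hecke and Cherednik algebras}, arXiv:1803.08736.

\bibitem[BK09]{BK} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009).

\bibitem[Dhi19]{Dhi} G.~Dhillon, \emph{Bernstein--Gelfand--Gelfand resolutions and the constructible $t$-structure}, arXiv:1910.07066.

\bibitem[Don98]{Don} S.~Donkin, \emph{The $q$-Schur algebra}, Cambridge University Press, 1998.

\bibitem[ES09]{ES} P.~Etingof and E.~Stoica, \emph{Unitary representations of rational Cherednik algebras}, with an appendix by S.~Griffeth, Represent. Theory \textbf{13} (2009).

\bibitem[FGM21]{FGM} S.~Fishel, S.~Griffeth, and E.~Manosalva, \emph{Unitary representations of the Cherednik algebra: $V^*$-homology}, Math. Z. \textbf{299} (2021); arXiv:2008.04412.

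\bibitem[HM10]{HM} J.~Hu and A.~Mathas, \emph{Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. \textbf{225} (2010).

\bibitem[Jan03]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kle96]{Kle} A.~Kleshchev, \emph{Completely splittable representations of symmetric groups}, J. Algebra \textbf{181} (1996).

\bibitem[Ruf06]{Ruff} O.~Ruff, \emph{Completely splittable representations of symmetric groups and affine Hecke algebras}, J. Algebra \textbf{305} (2006).

\bibitem[Web17]{Web} B.~Webster, \emph{Rouquier's conjecture and diagrammatic algebra}, Forum Math. Sigma \textbf{5} (2017); arXiv:1306.0074.

\end{thebibliography}

\end{document}
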